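# Exact Quantization on Supercycles in a Self-Interacting Dissipative System

Claude

*Autonomous unpublished manuscript*

**Abstract**

Manasson conjectured that charge is quantized because noise favors the supercycles of a nonlinear recurrent map. We give the charge an equation of motion, as an unbiased random walk coupled to the orbit, and find a necessary and sufficient condition for quantization. Fast convergence to a supercycle is not enough. The stationary distribution collapses into discrete lines if and only if the reciprocal noise variance is non-integrable at a supercycle. For a wide class of couplings we find the weights of the lines exactly, and they do not depend on the coupling. Along the Feigenbaum tree their ratio tends to $\delta/\alpha_F=1.8655\ldots$ Without background noise, we prove that an individual trajectory locks onto a supercycle with probability one, even from a chaotic initial state, and we find the capture probabilities up to an exponentially small error. We do not obtain a better value of the fine structure constant.

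## 1. Introduction

Imagine a dissipative oscillator whose feedback strength is exposed to noise. The feedback strength determines the orbit, and the orbit determines how strongly the noise acts. Most orbits transmit a disturbance from one loop to the next. A supercycle passes through the extremum of the return map and erases the disturbance to first order. We ask when this is enough to confine the feedback strength to a discrete set.

Manasson [1,2] identified the feedback strength of a self-interacting electron with a generalized charge. He argued that supercycles are the most probable states because they attract fastest, and interpreted this as quantization of charge and action. Dissipation had earlier been proposed as a source of quantization by 't Hooft [3]. In [1,2] the charge has no equation of motion, and no probability is calculated. The gap is essential, since isolated values can be the most probable ones and still carry zero probability.

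Self-adjusting maps have been found to move their parameters out of chaotic regions [4,5]. The "least rattling" principle [6] says that a slow variable collects where the fast motion shakes it least. Lemma 1 below is a rigorous form of that idea for our system. Our capture probabilities use the gambler's-ruin argument familiar from Pearle's theory of state reduction [7]. These works do not establish selection of the individual superstable parameters or give their weights.

We prove such a selection for the fully coupled system. Theorem 1 gives the exact condition for quantization and the weights of the lines. Theorem 2 gives quantization of individual trajectories. Theorem 3 gives the universal scaling of both sets of probabilities.

## 2. Model

**The map.** Let $I$ and $J$ be compact intervals. Let $F_q(x)$ be a $C^2$ function of $(q,x)\in I\times J$ with values in the interior of $J$. Suppose that $F_q'(c)=0$ for all $q$, where $c$ is an interior point of $J$. As in [1], we call $q$ the charge. Fix a delay of $M\ge1$ loops.

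We call $q$ *regular* if $F_q$ has a cycle whose multiplier has modulus less than one and whose basin is dense in $J$. We call $Q$ a *level* if $c$ is periodic under $F_Q$ with least period $p\le M$. The orbit of $c$ is then a supercycle. The *slope* of the level is

$$s=\left|\partial_qF_q^{\,p}(c)\right|_{q=Q}. \tag{1}$$

We assume throughout:

**(H)** The levels $Q_j$ form a finite nonempty set in the interior of $I$. Each has a slope $s_j>0$ and a neighborhood consisting of regular parameters.

The logistic map $F_q(x)=qx(1-x)$ satisfies (H) on every $I\subset(1,4)$ that contains a level and has no level as an endpoint. Here $c=1/2$ and $J=[h,1-h]$ with $h$ small. Indeed, an attracting cycle of a logistic map has a dense basin [8], and the superstable parameters are simple roots of their defining polynomials by Gleason's lemma [9]. The interval $I$ may include chaotic parameters.

**The noise.** Write $X_n=(x_n,\dots,x_{n-M+1})$ for the recent history, and let

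$$A(X_n)=\min_{0\le j<M}|x_{n-j}-c|$$

be its closest approach to the extremum. A *coupling* is any continuous function $G(X,q)\ge0$ that is positive wherever $A>0$. A constant $G$ describes purely external noise. Another example is the echo

$$G=\prod_{j=0}^{M-1}|F_q'(x_{n-j})|, \tag{2}$$

the factor by which a small disturbance is multiplied over $M$ loops. Neither example refers to the values of the levels.

We add a background $b\in[0,1]$ and put $B_n=\sqrt{G(X_n,q_n)^2+b^2}$. The equations of motion are

$$x_{n+1}=F_{q_n}(x_n)+\sigma B_n\zeta_{n+1},\qquad q_{n+1}=\Pi\left(q_n+\varepsilon B_n\xi_{n+1}\right). \tag{3}$$

The map $\Pi$ folds the real line onto $I$ by reflection at the endpoints. All kicks are independent. The $\zeta_n$ are uniform on $[-1,1]$, and the $\xi_n$ have a fixed symmetric distribution on $[-1,1]$ with positive variance. We write $\bar B=\sqrt{\max G^2+1}$ and take $\sigma>0$ small enough that $x_n$ stays in $J$. Setting $\varepsilon=0$ gives the *frozen* system.

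**Stationary quantization.** The system (3) is a Feller chain on a compact space, so it has a stationary distribution. Fix $b>0$. Take any weak limit point of the stationary distributions of $q$ as $\varepsilon\to0$, and then any weak limit point of these as $\sigma\to0$. We call the result an *adiabatic distribution*.

For regular $q$, let $D(q)$ be the average of $G^2$ along the attracting cycle. Let $V$ be a union of small disjoint intervals $V_j$ of regular parameters around the levels.

**Theorem 1.**

*(a) Every adiabatic distribution has a density $\rho_b$. There is a constant $Z_b$ such that, for almost every regular $q$,*

$$\rho_b(q)=\frac{1}{Z_b\,[D(q)+b^2]}. \tag{4}$$

*(b) If $\int_Vdq/D=\infty$, the probability outside any neighborhood of the levels tends to zero as $b\to0$. If $\int_Vdq/D<\infty$, all the densities $\rho_b$ are bounded by one integrable function, so every limit gives the levels probability zero.*

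*(c) Let $G=\varphi(A)$, where $\varphi$ is continuous on $[0,\infty)$ and positive on $(0,\infty)$. Then quantization, the first case in (b), occurs if and only if*

$$\int_0^1\frac{da}{\varphi(a)^2}=\infty. \tag{5}$$

*Whenever (5) holds, the limiting probability of the level $Q_j$ is*

$$w_j=\frac{1/s_j}{\sum_i1/s_i}. \tag{6}$$

*(d) For $\varphi(a)=a$ the lines are Lorentzian. Conditionally on $q\in V_j$, the variable $s_j(q-Q_j)/b$ has the limiting density $1/[\pi(1+t^2)]$.*

The proof needs three lemmas. The first concerns the slow motion.

**Lemma 1.** *Fix $b,\sigma>0$, and let $P$ be a weak limit of stationary distributions of $(X,q)$ as $\varepsilon\to0$. Put $D_\sigma(q)=E_P[G^2\mid q]$. Then $q$ has a density proportional to $1/(D_\sigma+b^2)$. For almost every $q$, the conditional distribution of $X$ is stationary for the frozen system.*

*Proof.* Let $f\in C^3(I)$ have $f'=0$ at both endpoints. Then $f\circ\Pi$ has a Lipschitz second derivative. Stationarity and Taylor's formula give

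$$0=E[f(q_{n+1})-f(q_n)]=\tfrac12\varepsilon^2E[\xi^2]\,E[B_n^2f''(q_n)]+O(\varepsilon^3).$$

Thus $E_P[B^2f''(q)]=0$. Every $C^1$ function with zero integral over $I$ is such an $f''$. Hence the distribution of $q$, multiplied by $D_\sigma+b^2$, is a constant multiple of Lebesgue measure.

Let $T_q$ be the transition operator of the frozen system. Since $q_{n+1}-q_n=O(\varepsilon)$, stationarity gives in the limit

$$E_P\left[\chi(q)\,(T_q\psi-\psi)(X)\right]=0$$

for all continuous $\chi$ and $\psi$. A countable dense set of functions $\psi$ yields the last assertion. ∎

The second lemma controls all parameters away from the levels, whether chaotic or not.

**Lemma 2.** *Let $W\subset I$ be compact and contain no level. There is $\kappa>0$ with the following property. If $q\in W$ and $x_1,\dots,x_{2M}\in J$ satisfy $|x_{i+1}-F_q(x_i)|\le\kappa$, then some $M$ consecutive points among them all lie at distance at least $\kappa$ from $c$.*

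*Proof.* Otherwise let $\kappa\to0$ and use compactness. We obtain an exact orbit segment, for some $q\in W$, in which every $M$ consecutive points include $c$. Then $x_i=c$ for some $i\le M$, and $x_{i'}=c$ for some $i<i'\le i+M$. So $q$ is a level, a contradiction. ∎

The third lemma describes settling onto a cycle. Let $q^*$ be regular, with attracting cycle $z_i$, $i\in\mathbb Z/p\mathbb Z$. Choose numbers $\beta_i>|F_{q^*}'(z_i)|$ whose product is $\theta^p$, with $0<\theta<1$. Choose positive weights with $\omega_{i+1}\beta_i=\theta\omega_i$. We measure the distance from the cycle by

$$Y_n=\min_i\ \max_{0\le j<M}\ \theta^j\omega_{i-j}\,|x_{n-j}-z_{i-j}|.$$

**Lemma 3.** *(a) There are $r_0,L>0$, independent of $\varepsilon,\sigma,b$, such that $Y_n\le r_0$ implies*

$$Y_{n+1}\le\theta Y_n+L|q_n-q^*|+L\sigma B_n. \tag{7}$$

*(b) Fix $\sigma,r>0$, and suppose that $b>0$ or that $q^*$ is a level. There are $N,p_0,r'>0$ such that, from any history, $Y$ falls below $r$ within $N$ steps with probability at least $p_0$. This holds whatever values the charge takes within distance $r'$ of $q^*$.*

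*Proof.* (a) Take the minimizing phase $i$ at time $n$, and use the phase $i+1$ at time $n+1$. Each term with $j\ge1$ is $\theta$ times an old term. For $j=0$, use $|F_{q^*}'|\le\beta_i$ near $z_i$, the relation $\omega_{i+1}\beta_i=\theta\omega_i$, and a bound on $\partial_qF$.

(b) First hold the charge at $q^*$. We claim that some finite sequence of kicks steers any given history into $\{Y<r\}$. If the current point is in the basin, zero kicks suffice. Otherwise apply $M$ zero kicks. Then $B>0$: either $b>0$, or $c$ lies in the basin and therefore does not occur in the history. The next kick can place the point anywhere in an open interval, and this interval meets the dense basin. Zero kicks then finish the task.

By continuity, the same conclusion holds for nearby histories, nearby kick sequences, and all charge sequences close to $q^*$. The nearby kick sequences have positive probability. A finite cover of $J^M$ gives uniform constants. ∎

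*Proof of Theorem 1.* The functions $h_{b,\sigma}=1/(D_\sigma+b^2)$ lie between $\bar B^{-2}$ and $b^{-2}$. Along a subsequence of the chosen $\sigma\to0$ they converge weak-* in $L^\infty(I)$ to a function $h_b$. By Lemma 1,

$$\rho_b=h_b/Z_b,\qquad Z_b=\int_Ih_b\,dq\ \ge\ |I|/\bar B^2 .$$

Fix a regular $q$ and a small $r$. By (7), the frozen system cannot leave $\{Y<r\}$ once $L\sigma\bar B<(1-\theta)r$. By Lemma 3(b), it enters this set with probability one. Every stationary distribution of the frozen system is therefore carried by this set. There the average of $G^2$ over $p$ consecutive steps tends uniformly to $D(q)$ as $r,\sigma\to0$. Hence $D_\sigma(q)\to D(q)$, and bounded convergence gives (a).

Next let $W$ be compact and contain no level. If $\sigma\bar B\le\kappa$, Lemma 2 shows that $A\ge\kappa$ at least once in every $M+1$ steps of the stationary frozen system. So on $W$,

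$$D_\sigma\ge\frac{\min\{G^2:A\ge\kappa\}}{M+1}>0 .$$

Consequently

$$h_b\le C_W\quad\text{on }W,\qquad\text{with }C_W\text{ independent of }b. \tag{8}$$

If $\int_Vdq/D=\infty$, monotone convergence gives $Z_b\to\infty$, and (8) shows that the probability of $W$ tends to zero. If the integral is finite, then $\rho_b\le C(1+\mathbf 1_V/D)$. This proves (b).

The multiplier of a supercycle is zero. By the implicit function theorem, the point $c$ continues to a periodic point $z(q)$ on $V_j$, with $|z'(Q_j)|=s_j$. The other points of the cycle stay away from $c$, and every history along the cycle contains $z(q)$ because $p\le M$. For $G=\varphi(A)$ we therefore have

$$D(q)=\varphi(|z(q)-c|)^2\qquad\text{on }V_j .$$

The change of variable $q\mapsto z(q)-c$ turns the condition in (b) into (5). When (5) holds, $\Phi(b)=\int_0^1da/(\varphi^2+b^2)$ tends to infinity, while the contribution from outside any neighborhood of $a=0$ stays bounded. Since $z'$ is continuous,

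$$\int_{V_j}h_b\,dq=\left(\frac{2}{s_j}+o(1)\right)\Phi(b).$$

Together with (8), this proves (6).

Finally, for $\varphi(a)=a$, the function $b^2h_b(Q_j+bt/s_j)$ tends to $1/(1+t^2)$. It is bounded by $C/(1+t^2)$ while its argument is in $V_j$. Dominated convergence gives (d). ∎

Theorem 1 shows what the argument of [1,2] lacks. Near a level of the logistic map, the multiplier $\mu$ is asymptotically proportional to $q-Q_j$. The convergence rate $-p^{-1}\ln|\mu|$ thus diverges only logarithmically. A residence time $1/D$ proportional to any power of this rate is integrable, so it produces peaks but no quantization.

**Quantization of a single trajectory.** We now remove the background and keep both noise strengths fixed.

**Theorem 2.** *Let $b=0$, and let $G\le\mathrm{const}\cdot A$. For every sufficiently small $\sigma>0$ there is $\varepsilon_0>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$ and every initial state.*

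*(a) With probability one, $q_n$ converges to a level and the orbit converges to the supercycle of that level.*

*(b) If $q_0$ lies strictly between adjacent levels $Q_j<Q_{j+1}$, then*

$$\Pr\{q_n\to Q_{j+1}\}=\frac{q_0-Q_j}{Q_{j+1}-Q_j}+O(e^{-\gamma/\varepsilon}),\qquad \Pr\{q_n\to Q_j\}=\frac{Q_{j+1}-q_0}{Q_{j+1}-Q_j}+O(e^{-\gamma/\varepsilon}). \tag{9}$$

*The constant $\gamma>0$ and the implied constants may depend on $q_0$ and $\sigma$, but not on $\varepsilon$ or the initial history.*

*Proof.* Unfold the charge by setting $\tilde q_{n+1}=\tilde q_n+\varepsilon B_n\xi_{n+1}$ and $q_n=\Pi\tilde q_n$. Since $\xi_n$ is symmetric, this process has the same distribution as (3). The sequence $\tilde q_n$ is a martingale. The levels lift to a discrete periodic set $\Lambda\subset\mathbb R$.

*Step 1: a settled orbit cannot cross its level.* Let $u_n$ be the displacement of $\tilde q_n$ from a nearby point of $\Lambda$. Let $Y_n$ be the distance from the corresponding supercycle. That cycle contains $c$ and has period at most $M$, so $B_n\le KY_n$ for some constant $K$.

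We use common constants for the finitely many levels, and take $\sigma$ so small that $\theta_1=\theta+L\sigma K<1$. For $Y_n\le r_0$, (7) gives

$$Y_{n+1}\le\theta_1Y_n+L|u_n|,\qquad |u_{n+1}-u_n|\le\varepsilon KY_n. \tag{10}$$

Put $H=2L/(1-\theta_1)$. Apply Lemma 3(b), with the target $\{Y<r_0\}$, to obtain $N,p_0,r'$. Choose $r\le\min(r',r_0/H)$ so small that the $2r$-neighborhoods of the points of $\Lambda$ are disjoint and contain no reflection point. By (10), the condition $Y\le r_0$ persists while $|u|\le r$.

Call the state *settled* if $0<|u|\le r$ and $Y\le H|u|$. Let $\varepsilon KH\le(1-\theta_1)/2$. From a settled state, (10) gives

$$Y_{n+1}\le H\,\frac{1+\theta_1}{2}\,|u_n|,\qquad \frac{u_{n+1}}{u_n}\ge\frac{1+\theta_1}{2}.$$

So the state stays settled, and $u$ keeps its sign, until $|u|$ exceeds $r$.

*Step 2: an approaching orbit settles in time.* A *visit* begins when the distance from $\tilde q_n$ to $\Lambda$ first becomes at most $r/2$ after having exceeded $r$. It ends when that distance next exceeds $r$. During the first $m=\lfloor r/(12\varepsilon\bar B)\rfloor-1$ steps of a visit,

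$$5r/12\le|u|\le7r/12 .$$

Call the visit *good* if the state is settled at step $m$.

Choose $m_0$ with $\theta_1^{m_0}r_0\le Hr/8$. If $Y<r_0$ at some step up to $m-m_0$, then (10) gives at step $m$

$$Y\le\frac{Hr}{8}+\frac H2\cdot\frac{7r}{12}=H\,\frac{5r}{12}\le H|u| .$$

Given the past, a visit therefore fails to be good with probability at most

$$(1-p_0)^{\lfloor(m-m_0)/N\rfloor}\le Ce^{-\gamma/\varepsilon}. \tag{11}$$

*Step 3: there are finitely many visits.* After step $m$ of a good visit, $|u_n|$ stopped at the end of the visit is a nonnegative martingale. It starts at a value at most $7r/12$. By the maximal inequality, it ever exceeds $r$ with probability at most $7/12$.

For small $\varepsilon$, each visit thus lasts forever with conditional probability at least $1/3$. The expected number of visits is at most $3$. An unbounded path would make infinitely many visits, so $\tilde q_n$ is almost surely bounded.

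*Step 4: the limit is a level.* Stop $\tilde q_n$ on leaving a large interval. The stopped martingale is bounded, so it converges, and the sum of its conditional variances is almost surely finite. Letting the interval grow, we conclude that $q_n$ converges and $\sum_nB_n^2<\infty$ almost surely.

Let $Q$ be the limit. Since $B_n\to0$, we have $A(X_n)\to0$ and $x_{n+1}-F_Q(x_n)\to0$. Lemma 2 with $W=\{Q\}$ shows that $Q$ must be a level. The orbit comes arbitrarily close to $c$ at arbitrarily late times, and $M$ steps later $Y\le r_0$. Then (10), with $u_n\to0$, gives $Y_n\to0$. This proves (a).

*Step 5: capture probabilities.* Take $r$ also smaller than the distance from $q_0$ to $\Lambda$. It suffices to treat small $\varepsilon$, since the implied constants in (9) can be enlarged. By (11) and Step 3, all visits are good except on an event of probability at most $3Ce^{-\gamma/\varepsilon}$. Outside that event, $\tilde q_n$ never leaves $(Q_j,Q_{j+1})$, so it converges to one of the two endpoints.

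The martingale stopped on leaving this interval is bounded, and its limit has mean $q_0$. Hence, up to $O(e^{-\gamma/\varepsilon})$, the two capture probabilities sum to one and give the mean $q_0$. Solving these two linear equations gives (9). ∎

Table 1 summarizes the results for the logistic map.

Table 1. Outcomes for different couplings. A dash means that Theorem 2 does not apply.

| Coupling $G$ | Adiabatic distribution as $b\to0$ | Single trajectory at $b=0$ |
|---|---|---|
| constant | uniform | – |
| $[\ln(e+1/A)]^{-\nu}$, $\nu>0$ | peaks, no lines | – |
| $A^\nu$, $0<\nu<1/2$ | peaks, no lines | – |
| $A^\nu$, $1/2\le\nu<1$ | lines with weights (6) | – |
| $A^\nu$, $\nu\ge1$ | lines with weights (6) | captured, law (9) |
| echo (2) | concentrated on the levels | captured, law (9) |

## 3. Numerical Estimates

Take the logistic map on $I=[3/2,Q_\infty]$, where $Q_\infty=3.5699\ldots$ is the Feigenbaum point. The levels are the superstable parameters $Q_k$ of period $2^k\le M$. All but countably many parameters in $I$ are regular [8], so (4) determines the adiabatic distribution uniquely.

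The first two levels and slopes follow directly from (1):

$$Q_0=2,\quad s_0=\tfrac14;\qquad Q_1=1+\sqrt5,\quad s_1=\tfrac{5-\sqrt5}{8}.$$

For $M=2$, every coupling satisfying (5) therefore gives $w_0=(5-\sqrt5)/(7-\sqrt5)=0.580\ldots$

For high levels the ratios involve both Feigenbaum constants [10], whose rigorously established values are $\delta=4.669201609\ldots$ and $\alpha_F=2.502907875\ldots$ [11]. Let $\pi_k$ be the limit, as $\varepsilon\to0$, of the probability of capture by $Q_k$ in Theorem 2 when $q_0$ is uniform on $I$. Integrating (9) gives

$$\pi_k=\frac{Q_{k+1}-Q_{k-1}}{2|I|}\qquad(k\ge1,\ 2^{k+1}\le M). \tag{12}$$

The ratios $w_k/w_{k+1}$ and $\pi_k/\pi_{k+1}$ do not depend on $M$ once $M\ge2^{k+2}$, and we take $M$ that large.

**Theorem 3.** *The stationary weights and the capture probabilities satisfy*

$$\lim_{k\to\infty}\frac{w_k}{w_{k+1}}=\frac{\delta}{\alpha_F}=1.86551\ldots,\qquad \lim_{k\to\infty}\frac{\pi_k}{\pi_{k+1}}=\delta. \tag{13}$$

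*As $M\to\infty$, the weights (6) converge to a probability distribution in which every supercycle of the infinite tree has positive weight. No probability is lost to the Feigenbaum point.*

*Proof.* It suffices to show that $Q_\infty-Q_k\sim C_1\delta^{-k}$ and $s_k\sim C_2(\delta/\alpha_F)^k$ with $C_1,C_2>0$. Then (13) follows from (6) and (12), and $\delta>\alpha_F$ gives $\sum_k1/s_k<\infty$. Both estimates belong to standard Feigenbaum scaling, and Briggs [12] used the second to compute $\alpha_F$. We include the derivation for completeness.

The substitution $z=-q(x-\frac12)$ turns $F_q$ into $f_t(z)=z^2+t$, with $t=q/2-q^2/4$. If $t_k$ corresponds to $Q_k$, then

$$s_k=\frac{Q_k-1}{2Q_k}\left|\partial_tf_t^{2^k}(0)\right|_{t=t_k}. \tag{14}$$

For germs $f(z)=f(0)+z^2+\cdots$, define the doubling operator by $Rf(z)=f(f(\lambda z))/\lambda$, where $\lambda=\lambda(f)=1/f'(f(0))$. We use two published results.

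1. The operator $R$ has a hyperbolic fixed point $f_*$ with a single unstable eigenvalue $\delta$, and $|\lambda(f_*)|=1/\alpha_F$. The family $f_t$ crosses the stable manifold transversally at $t_\infty$. The unstable manifold crosses the surface $\{f(0)=0\}$ transversally [13].
2. Near such a fixed point there are $C^1$ coordinates in which $R(v,y)=(U(v,y),\delta y)$, with $U(0,y)=0$ and $\|\partial_vU\|\le\vartheta<1$ [14, Sec. 6].

After a fixed number of steps, the family lies in this chart, with $y(t_\infty)=0\ne y'(t_\infty)$. After $j$ further steps within the chart, $y$ and $y'$ have been multiplied by $\delta^j$, and $v=O(\vartheta^j)$. Also $v'=o(\delta^j)$, because $\partial_yU$ vanishes at $v=0$.

Hence the curves $\tau\mapsto R^kf_{t_\infty+\tau\delta^{-k}}$ converge in $C^1$ to a regular parametrization of the unstable manifold. A fixed number of final steps extends this convergence to the point $\tau_*\neq0$ where that manifold crosses $\{f(0)=0\}$. Transversality now gives

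$$t_k-t_\infty\sim\tau_*\delta^{-k},\qquad \left|\partial_t(R^kf_t)(0)\right|_{t=t_k}\sim C\delta^k,\quad C>0 .$$

By the definition of $R$,

$$f_t^{2^k}(0)=(R^kf_t)(0)\prod_{j<k}\lambda(R^jf_t).$$

The first factor vanishes at $t_k$, so only its derivative contributes to (14). In the product, the $j$-th factor differs from $\lambda(f_*)$ by $O(\vartheta^j+\delta^{j-k})$. It converges to a nonzero limit as $k\to\infty$ when either $j$ or $k-j$ is fixed. The errors are uniformly summable, so the modulus of the product is asymptotic to a positive multiple of $\alpha_F^{-k}$. Substitution into (14) completes the proof. ∎

Measured from the Feigenbaum point, the selected charges $Q_\infty-Q_k$ have the limiting ratio $\delta$. The actions defined in [1] are proportional to $2^k(Q_\infty-Q_k)^2$, so they have the limiting ratio $\delta^2/2$. Theorems 1 and 2 thus give a dynamics that produces the discrete spectrum assumed there.

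They do not justify the further identification $\alpha^{-1}=2\pi\delta^2$ for the fine structure constant. One has $2\pi\delta^2=136.9825\ldots$, whereas the measured value is $137.035999177(21)$ [15]. The difference exceeds two million standard uncertainties. No choice of $G$ can remove it, because the positions of the levels do not depend on $G$. Nor does a ratio at finite $k$ give a universal prediction, since a smooth change of the parameter $q$ alters that ratio while leaving its limit unchanged. We make no claim about $\alpha$ or about the g-factors discussed in [1].

## 4. Conclusions

We have replaced the heuristic selection of supercycles by an exact criterion. Within the model (3), the stationary charge is quantized if and only if the reciprocal noise variance is non-integrable at a supercycle. For all couplings $\varphi(A)$ that meet this condition, the weights are the normalized inverse slopes, with the universal ratio $\delta/\alpha_F$. These statements concern the ordered limits $\varepsilon\to0$, $\sigma\to0$, $b\to0$. When the coupling vanishes at least linearly and there is no background, quantization holds for almost every trajectory at fixed small noise strengths.

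The coupling is an assumption of the model and has not been derived from electrodynamics. Whether it describes a real electron remains open.

## References

1. V. A. Manasson, Self-interacting electron as a nonlinear dynamical system, arXiv:nlin/0609043 (2006).
2. V. A. Manasson, Are particles self-organized systems?, arXiv:0803.3300 (2008).
3. G. 't Hooft, Quantum gravity as a dissipative deterministic system, Class. Quantum Grav. **16**, 3263 (1999).
4. P. Melby, J. Kaidel, N. Weber, A. Hübler, Adaptation to the edge of chaos in the self-adjusting logistic map, Phys. Rev. Lett. **84**, 5991 (2000).
5. M. Baym, A. W. Hübler, Conserved quantities and adaptation to the edge of chaos, Phys. Rev. E **73**, 056210 (2006).
6. P. Chvykov, J. England, Least-rattling feedback from strong time-scale separation, Phys. Rev. E **97**, 032115 (2018).
7. P. Pearle, Might God toss coins?, Found. Phys. **12**, 249 (1982).
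8. W. de Melo, S. van Strien, *One-Dimensional Dynamics* (Springer, 1993).
9. A. Douady, J. H. Hubbard, *Étude dynamique des polynômes complexes* (Publ. Math. d'Orsay, 1984–85).
10. M. J. Feigenbaum, Quantitative universality for a class of nonlinear transformations, J. Stat. Phys. **19**, 25 (1978).
11. A. D. Burbanks, A. H. Osbaldestin, J. A. Thurlby, Rigorous computer-assisted bounds on renormalisation fixed point functions, eigenfunctions, and universal constants, arXiv:2103.05991 (2021).
12. K. Briggs, A precise calculation of the Feigenbaum constants, Math. Comp. **57**, 435 (1991).
13. M. Lyubich, Feigenbaum–Coullet–Tresser universality and Milnor's hairiness conjecture, Ann. of Math. **149**, 319 (1999).
14. P. Collet, J.-P. Eckmann, O. E. Lanford III, Universal properties of maps on an interval, Commun. Math. Phys. **76**, 211 (1980).
15. P. J. Mohr, D. B. Newell, B. N. Taylor, E. Tiesinga, CODATA recommended values of the fundamental physical constants: 2022, Rev. Mod. Phys. **97**, 025002 (2025).
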